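\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newdefinition{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\newcommand{\calC}{\mathcal C}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{frontmatter}
\title{3-Decompositions of infinite Graphs and with few Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 3-decomposition splits the edges of a graph into a spanning tree, a collection of disjoint cycles, and a matching.
Hoffmann-Ostenhof conjectured that all finite connected cubic graphs have one.
Bachtler and Krumke confirmed this for 3-connected star-like graphs, building the decomposition from a perfect matching, and Ma recently proved the whole conjecture.

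We strengthen Ma's theorem in two directions.
First, we remove the finiteness assumption: every connected graph of maximum degree at most~3, finite or infinite, decomposes into a spanning tree, disjoint finite cycles, and a matching.
Second, we bound the number of cycles: if a connected cubic graph has a perfect matching whose removal leaves $c$ cycles, then it has a 3-decomposition with at most $c$ cycles.
This bound is optimal for every~$c$, even for 2-connected star-like graphs.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}
To decompose a graph means to partition its edges into the edge sets of subgraphs.
This paper is about the following statement of Hoffmann-Ostenhof~\cite{Ost11}, known as the 3-decomposition conjecture.
\begin{conjecture}
\label{conj}
Every finite connected cubic graph decomposes into a spanning tree, a 2-regular subgraph, and a matching.
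\end{conjecture}

For a long time it was only known for special classes, among them the Hamiltonian~\cite{AJS15}, traceable~\cite{AAHM16}, and planar graphs~\cite{OY16,HKO18}, and in weaker forms, for instance with a star forest in place of the matching~\cite{LM19}.
One line of work starts from a perfect matching $M$ of the cubic graph $G$ and from the graph $G_M$ obtained by contracting each cycle of $G-M$.
Xie, Zhou, and Zhou~\cite{XZZ20} handled the case that $G_M$ has three vertices.
Bachtler and Krumke~\cite{BK22} call $G$ \emph{star-like} if $G_M$ is a star for a suitable $M$, and they proved the conjecture for 3-connected star-like graphs.
In August 2026, Ma~\cite{Ma26} proved Conjecture~\ref{conj} in full.
Shorter proofs are due to Kostochka, Ma, Wu, and Xiang~\cite{KMWX26} and to Heinrich and Volk~\cite{HV26}.

We go beyond this theorem by admitting infinite graphs and by controlling the number of cycles.
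An infinite 2-regular graph may have two-way infinite paths as components.
We do not allow these in a decomposition.
\begin{definition}
A \emph{3-decomposition} of a finite or infinite graph is a decomposition into a spanning tree, a union of disjoint finite cycles, and a matching.
The last two parts may be empty.
\end{definition}
Here a tree is a connected graph without cycles in the usual sense, so any two of its vertices are joined by a finite path.
A graph is \emph{subcubic} if all its degrees are at most~3.
Our results are the following.
\begin{theorem}
\label{thm:infinite}
Every connected subcubic graph, finite or infinite, has a 3-decomposition.
\end{theorem}
\begin{theorem}
\label{thm:few}
Let $G$ be a connected subcubic graph, finite or infinite, and let $Q$ be a 2-regular subgraph containing every vertex of degree~3 that is not incident to a bridge.
If $Q$ contains exactly $c<\infty$ cycles, then $G$ has a 3-decomposition with at most $c$ cycles.
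\end{theorem}

Some comments on these statements are in order.
A subgraph $Q$ as in Theorem~\ref{thm:few} always exists, so either theorem implies Conjecture~\ref{conj}.
For a finite cubic graph with a perfect matching $M$ we can take $Q=G-M$ and get a 3-decomposition with at most $|V(G_M)|$ cycles.
The construction in~\cite{BK22} achieves this bound when $G$ is 3-connected and $G_M$ is a star.
Theorem~\ref{thm:few} shows that neither assumption is needed, and we shall see that the bound cannot be lowered for any~$c$.
Theorem~\ref{thm:infinite} also lets us prescribe cycles:
if deleting the edges of a possibly infinite set of disjoint cycles leaves a subcubic graph connected, then applying the theorem to the remainder gives a 3-decomposition containing all of them.

The two obvious ways to deduce Theorem~\ref{thm:infinite} from the finite case fail.
In a limit of 3-decompositions of finite graphs, the tree can fall apart and the cycles can become infinite.
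And the reduction from~\cite{HKO18} that is used in~\cite{Ma26,HV26}, which deletes cycles until no further one can be deleted without disconnecting the graph, cannot always be carried out in an infinite graph.

Our approach is to grow a forest while keeping a 2-factor on the vertices it has not reached.
As in Ma's proof, the forest grows by switching along alternating paths, though we do not use his theorem.
Section~\ref{sec:forests} introduces these forests.
In Section~\ref{sec:maximal} we show that a forest that cannot grow is a tree, and that it either spans the graph or leaves room for a cycle that can be deleted.
Section~\ref{sec:proof} derives both theorems from this.
In Section~\ref{sec:examples} we construct graphs for which Theorem~\ref{thm:few} is tight and a graph for which the reduction just mentioned fails.

\section{Admissible Forests and their Extension}
\label{sec:forests}
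We follow~\cite{Die10} for standard terminology.
Our graphs are countable, which is automatic for connected subcubic graphs.
They have no loops but may have parallel edges, two of which form a cycle.
Paths and cycles are finite, while \emph{rays} and \emph{double rays} are one-way and two-way infinite paths.
A \emph{2-factor} is a spanning 2-regular subgraph, so its components are cycles and double rays.
The graph without vertices has the empty 2-factor.
Deleting edges never deletes vertices, and a cycle $C$ of a connected graph $G$ is \emph{non-separating} if $G-E(C)$ is connected.
All cycles of a 3-decomposition are non-separating.
In a subcubic graph, two 2-regular subgraphs that share a vertex also share an edge.

Given edge sets $E_1,E_2,\ldots$ of a graph, a diagonal argument yields a subsequence such that every edge lies either in almost all or in only finitely many of its members.
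The edges of the first kind form a \emph{limit} of the sequence.
On any finite set of edges, a limit agrees with infinitely many of the $E_n$.

Deleting cycles from a bridgeless graph can create bridges.
We therefore isolate a consequence of being bridgeless that survives the deletion of edges.
\begin{definition}
A \emph{selector} of a subcubic graph is a set of edges that contains exactly one edge at every vertex of degree~3.
The graph is \emph{covered} if each of its edges lies in a selector.
\end{definition}
Nothing is required at vertices of smaller degree.
Hence a selector restricts to a selector of any subgraph, and subgraphs of covered graphs are covered.

To get started we use the theorem of Sch\"onberger~\cite{Sch35}:
every edge of a finite bridgeless cubic graph lies in a perfect matching.
Parallel edges are allowed here, see~\cite[Theorem~2.1]{BIT13}.
\begin{lemma}
\label{lem:bridgeless}
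For every edge $e$ of a connected bridgeless subcubic graph $G$, there is a 2-regular subgraph that avoids $e$ and contains all vertices of degree~3.
In particular, $G$ is covered.
\end{lemma}
\begin{proof}
First let $G$ be finite.
If it is a cycle, take the empty subgraph.
Otherwise, suppressing the vertices of degree~2 yields a bridgeless cubic graph.
It has no loop, since the third edge at a loop would be a bridge.
Choose a perfect matching containing the edge that arises from $e$.
Its complement corresponds to the desired subgraph of $G$.

An infinite $G$ is the union of an increasing sequence of finite connected bridgeless subgraphs containing $e$, because a finite connected subgraph becomes bridgeless when we add a cycle through each of its edges.
Apply the finite case to these and take a limit of the resulting edge sets.
It avoids $e$, has zero or two edges at every vertex, and has two at every vertex of degree~3.

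In both cases the edges outside the subgraph form a selector containing $e$.
\qed
\end{proof}

Next we describe the forests that are to become part of the spanning tree.
A vertex of degree~3 that is on no cycle of the decomposition needs two tree edges, which explains the first condition below.
The second one keeps two edges in reserve for every vertex outside the forest.
\begin{definition}
\label{def:admissible}
A forest $F$ in a subcubic graph $G$, possibly empty and not necessarily spanning, is \emph{admissible} if
\begin{enumerate}[label=(\roman*),noitemsep]
\item every vertex of $F$ that has degree~3 in $G$ has degree at least~2 in $F$ and \label{adm-degree}
\item $G-V(F)$ has a 2-factor. \label{adm-factor}
\end{enumerate}
It is \emph{maximal} if it is not a proper subgraph of another admissible forest.
\end{definition}

\begin{lemma}
\label{lem:spanning}
If a connected subcubic graph $G$ has a spanning admissible forest, then it decomposes into a spanning tree and a matching.
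\end{lemma}
\begin{proof}
Extend the forest to a spanning tree.
This tree contains at least two edges at each vertex of degree~3 and at least one at each vertex of degree~2.
So the remaining edges form a matching.
\qed
\end{proof}

The 2-factor in Condition~\ref{adm-factor} will change whenever the forest grows.
The next lemma shows that this does no harm, even after infinitely many steps.
\begin{lemma}
\label{lem:chains}
Let $F$ be the union of a non-empty chain of subgraphs of a subcubic graph $G$, each of which satisfies Condition~\ref{adm-factor}.
Then $F$ satisfies it too.
Consequently, every admissible forest is contained in a maximal one.
\end{lemma}
\begin{proof}
As $G$ is countable, the chain contains a sequence $F_1\subseteq F_2\subseteq\cdots$ with union $F$.
Let $Q_n$ be a 2-factor of $G-V(F_n)$.
A vertex outside $F$ is incident to exactly two edges of every $Q_n$, and a vertex of $F$ is incident to none once $n$ is large.
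So any limit of the sets $E(Q_n)$ is the edge set of a 2-factor of $G-V(F)$.

Being a forest and Condition~\ref{adm-degree} are also preserved by unions of chains, so the second claim follows from Zorn's lemma.
\qed
\end{proof}

Deleting a cycle gives us a first way to enlarge an admissible forest.
It opens up all components of the 2-factor that it meets.
\begin{lemma}
\label{lem:delete}
Let $F$ be an admissible forest in a subcubic graph $G$, let $Q$ be a 2-factor of $G-V(F)$, and let $C$ be a cycle in $G-V(F)$.
Let $Q'$ consist of the components of $Q$ that are disjoint from $C$.
Then $G-E(C)$ has an admissible forest $F'\supseteq F$ with vertex set $V(G)\setminus V(Q')$.
In particular, $V(C)\subseteq V(F')$.
\end{lemma}
\begin{proof}
A component $D$ of $Q$ that meets $C$ shares an edge with it, so $D-E(C)$ is a forest.
Adding all these forests to $F$ yields a forest $F'$, and $Q'$ is a 2-factor on the remaining vertices.
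A new vertex of $F'$ either has degree~2 in $F'$ or lies on $C$, in which case its degree in $G-E(C)$ is at most~1.
\qed
\end{proof}
Opening a cycle of a 2-factor by deleting another cycle is also the basic step for Hamiltonian and star-like graphs~\cite{AJS15,BK22}.

\section{Finding Cycles outside a maximal Forest}
\label{sec:maximal}
Throughout this section, $G$ is a connected covered subcubic graph, $F$ is a maximal admissible forest, and $Q$ is a 2-factor of $G-V(F)$.
All components of $Q$ are cycles, since a double ray could be added to $F$.

A vertex is \emph{free} if it lies on $Q$ and has degree~3 in $G$.
Thus a free vertex has two edges in $Q$ and one edge outside $Q$.
All other vertices are \emph{anchored}.
We partition them into \emph{anchors}:
the vertex set of each component of $F$ is an anchor, and each vertex of $Q$ that has degree~2 in $G$ forms an anchor by itself.

By a \emph{trail} we mean a finite, one-way infinite, or two-way infinite walk with at least one edge and no repeated edge.
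It is \emph{alternating} if, whenever two consecutive edges meet at a vertex, this vertex is free and exactly one of the two edges is in $Q$.
Such a trail passes through a free vertex at most once, because it needs the edge outside $Q$ to do so.
A \emph{strand} is either an alternating trail none of whose ends is free, or a cycle of free vertices whose edges are alternately in and outside $Q$.
Strands of the second kind are called \emph{cyclic}.
Note that a strand has exactly two edges at each of its free vertices, one in $Q$ and one outside $Q$.

The following lemma is the only place where we use that $G$ is covered.
\begin{lemma}
\label{lem:strand}
Every edge of $G$ lies on a strand.
\end{lemma}
\begin{proof}
First let $e\in E(Q)$.
Take a selector $M$ containing $e$ and let $N=E(G)\setminus E(Q)$.
Then $e$ lies in the symmetric difference $M\sd N$.
Both $M$ and $N$ have exactly one edge at each free vertex.
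So $M\sd N$ has either no edge there or exactly two, one in $Q$ and one outside $Q$.
Follow $M\sd N$ from $e$ in both directions, stopping at anchored vertices or when the walk closes up.
The result is a strand.

Now let $e\notin E(Q)$.
If $e$ has a free end $v$, then it lies on any strand through an edge of $Q$ at $v$.
Otherwise $e$ itself is a strand.
\qed
\end{proof}

For an anchor $R$, an \emph{$R$-path} is an alternating path or ray whose first vertex is in $R$.
We now show that maximality confines these.
\begin{lemma}
\label{lem:escape}
No $R$-path is a ray or ends at an anchored vertex outside $R$.
\end{lemma}
\begin{proof}
Suppose $P$ is such an $R$-path, so it has one or two ends and these are anchored.
Let $Q^*$ be the graph with vertex set $V(Q)\cup V(P)$ and edge set $E(Q)\sd E(P)$.
An end of $P$ that lies in $F$ has degree~1 in $Q^*$.
The same holds for an end on $Q$, because both edges at such a vertex belong to $Q$.
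All other vertices of $Q^*$ have degree~2, as $P$ is alternating.

Let $P^*$ be the union of the components of $Q^*$ that contain an end of $P$.
These are paths or rays.
They meet $F$ only in ends of $P$, and if $F$ contains two such ends, then these lie in different components of $F$.
Hence $F\cup P^*$ is a forest.
Its new vertices of degree~3 in $G$ have degree~2 in $P^*$, and $Q^*-V(P^*)$ is a 2-factor on the remaining vertices.
So $F\cup P^*$ is admissible.

Finally, $P^*$ has at least one edge, and none of its edges is in $F$:
this is clear for edges of $Q$, and an edge of $P$ either has a free end or joins two different anchors.
This contradicts the maximality of $F$.
\qed
\end{proof}
This exchange is the idea behind Ma's proof~\cite{Ma26}, where an alternating path is followed until it first enters a single finite tree.
We have to deal with many trees at once and with rays.
For this we adapt a reachability argument of the kind used for elementary graphs in matching theory~\cite{LP86}.

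\begin{lemma}
\label{lem:reach}
Let $R$ be an anchor.
Then every vertex outside $R$ is free and is the last vertex of an $R$-path, and every strand is finite.
In particular, there is at most one anchor, and $F$ is a tree unless it is empty.
\end{lemma}
\begin{proof}
Let $A$ be the set of free vertices that are last vertices of $R$-paths.
We claim that a strand $Z$ that meets $R\cup A$ is finite and has all its vertices in $R\cup A$.

Assume first that $Z$ has a vertex in $R$.
This vertex is an end of $Z$, and traversing $Z$ from there shows that all free vertices of $Z$ are in $A$.
By Lemma~\ref{lem:escape}, $Z$ is finite and its other end is in $R$ as well.

Now assume that $Z$ has a vertex in $A$.
Take a shortest $R$-path $P$ that ends at a free vertex $v$ of $Z$.
Then $v$ is the only free vertex of $Z$ on $P$.
One of the two edges of $Z$ at $v$ is in $Q$ and the other is not, so we can continue $P$ along $Z$ in a direction that keeps it alternating.
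This gives $R$-paths until we return to $v$ or reach an anchored vertex.
If $Z$ is cyclic, then all its vertices are therefore in $A$.
Otherwise, by Lemma~\ref{lem:escape}, the continuation is finite and ends in $R$.
So $Z$ has a vertex in $R$ and the previous case applies.

By the claim and Lemma~\ref{lem:strand}, no edge leaves $R\cup A$.
As $G$ is connected, we get $V(G)=R\cup A$, and the claim then applies to every strand.
\qed
\end{proof}

If $F$ is not spanning, we want to find a non-separating cycle outside it.
The graph $G-V(F)$ can still have infinite components, since an infinite $F$ offers infinitely many starting points for $R$-paths.
However, a cycle can only cut off a finite piece.
\begin{lemma}
\label{lem:finite}
Let $F$ be non-empty and let $C$ be a cycle in $G-V(F)$.
Then all but finitely many vertices lie in the component of $G-E(C)$ that contains $F$.
\end{lemma}
\begin{proof}
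By Lemma~\ref{lem:reach}, $F$ is a tree and $R=V(F)$ is the only anchor.
Suppose that distinct vertices $v_1,v_2,\ldots$ lie outside its component, and let $P_n$ be an $R$-path ending at $v_n$.
Each $P_n$ uses an edge of $C$, so we may assume that they all contain the same vertex $u$ of $C$.

Number the edges of each $P_n$ in order by consecutive integers, giving the number~0 to the edge that enters $u$.
For every integer $i$ there are only finitely many candidates for the edge with number $i$.
By a diagonal argument we may thus assume that, for every $i$, this edge is either the same for all large $n$ or undefined for all large $n$.
The latter does not happen for $i\geq 0$, since the distance from $u$ to $v_n$ tends to infinity.
So the edges that stabilise form an alternating ray starting in $R$ or an alternating double ray.
Both are infinite strands, contradicting Lemma~\ref{lem:reach}.
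\qed
\end{proof}

\begin{lemma}
\label{lem:cycle}
Assume that $F$ is non-empty or that $G$ is finite.
If $F$ is not spanning, then $G-V(F)$ contains a non-separating cycle of $G$.
\end{lemma}
\begin{proof}
Let $r$ be a vertex of the anchor, or an arbitrary vertex if there is no anchor.
For a cycle $C$ in $G-V(F)$, let $K(C)$ be the component of $G-E(C)$ that contains $r$.
It contains all anchored vertices, so the vertices outside $K(C)$ are free.
Their number is finite, by Lemma~\ref{lem:finite} or because $G$ is finite.
The components of $Q$ are cycles in $G-V(F)$, so we can choose $C$ to minimise this number.

Suppose that $G-E(C)$ has a component $X\neq K(C)$.
As $G$ is connected, some edge $f$ of $C$ has exactly one end in $K(C)$.
It suffices to find a cycle $C'\subseteq X\cup C$ that avoids $f$.
Indeed, such a cycle lies in $G-V(F)$ and uses no edge of $K(C)$.
So $K(C')$ contains $K(C)$ and both ends of $f$, contradicting the choice of $C$.

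If $X$ contains a cycle, we take that one.
Otherwise $X$ is a finite tree.
Its vertices have degree~1 in $X$ if they lie on $C$, and degree~3 if they do not.
Hence $X$ has two leaves $a$ and $b$, these lie on $C$, and the path between them in $X$ has no other vertex on $C$.
This path and the $ab$-path in $C$ that avoids $f$ form the desired cycle.
\qed
\end{proof}
The rerouting in this proof is a classical way to find non-separating cycles, compare Thomassen and Toft~\cite{TT81}.
For finite graphs, Borse and Waphare~\cite{BW13} proved a version that protects a connected subgraph, which is the tool used in~\cite{Ma26,HV26}.
Lemma~\ref{lem:finite} is what makes the extremal choice possible in infinite graphs.

\section{Proof of the main Theorems}
\label{sec:proof}
We treat covered graphs first and then reduce the general case to them.
To obtain few cycles, the order of the two operations matters.
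Switching along an alternating path can increase the number of cycles in the 2-factor, so we make all deletions before the first switch.
\begin{lemma}
\label{lem:few}
Let $G$ be a connected covered subcubic graph with an admissible forest $F$.
If $G-V(F)$ has a 2-factor $Q$ that consists of $c<\infty$ cycles, then $G$ has a 3-decomposition with at most $c$ cycles.
\end{lemma}
\begin{proof}
We use induction on $c$.
Assume first that $G-V(F)$ contains a non-separating cycle $C$ of $G$, which implies $c\geq1$.
The graph $G-E(C)$ is connected and covered.
By Lemma~\ref{lem:delete} it has an admissible forest such that the remaining vertices have a 2-factor consisting of at most $c-1$ cycles.
So it has a 3-decomposition with at most $c-1$ cycles, to which we add $C$.

Now assume that there is no such cycle, and let $F^*\supseteq F$ be a maximal admissible forest.
Then $G-V(F^*)$ contains no non-separating cycle of $G$ either.
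Since $Q$ is finite, $F^*$ is non-empty or $G$ is finite.
By Lemma~\ref{lem:cycle}, $F^*$ is spanning, and Lemma~\ref{lem:spanning} gives a 3-decomposition without cycles.
\qed
\end{proof}

If infinitely many cycles have to be deleted, this order is no longer safe, because the graph may become disconnected in the limit.
We then alternate between the two operations and join the vertices of each deleted cycle by tree edges before we delete the next one.
\begin{lemma}
\label{lem:general}
A connected covered subcubic graph $G$ with a non-empty admissible forest has a 3-decomposition.
\end{lemma}
\begin{proof}
Consider all pairs $(\calC,T)$ in which $\calC$ is a union of disjoint cycles of $G$ and $T$ is a non-empty tree that is admissible in $G-E(\calC)$ and satisfies $V(\calC)\subseteq V(T)$.
We order them by inclusion in both entries.
For each such pair the graph $G-E(\calC)$ is covered.
It is also connected, since the ends of every deleted edge are joined by a path in $T$.

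By Lemmas~\ref{lem:chains} and~\ref{lem:reach}, the given forest extends to an admissible tree, so there is a pair with empty $\calC$.
Next, let $(\calC,T)$ be the entrywise union of a non-empty chain of pairs.
Then $\calC$ is a union of disjoint cycles and $T$ is a tree in $G-E(\calC)$ that contains $V(\calC)$.
Condition~\ref{adm-degree} holds, because a vertex of degree~3 in $G-E(\calC)$ has degree~3 for every member of the chain.
Condition~\ref{adm-factor} holds by Lemma~\ref{lem:chains}, as $G-V(T)$ contains no edge of $\calC$.
So Zorn's lemma provides a maximal pair, which we again call $(\calC,T)$.

Let $G'=G-E(\calC)$.
A maximal admissible forest of $G'$ containing $T$ is a tree by Lemma~\ref{lem:reach}, and so it equals $T$.
Suppose that $T$ is not spanning.
Then Lemma~\ref{lem:cycle} yields a non-separating cycle $C$ of $G'$ that is disjoint from $T$, and thus from $\calC$.
By Lemma~\ref{lem:delete}, the connected covered graph $G'-E(C)$ has an admissible forest containing $T$ and $V(C)$.
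Extend it to a maximal one $T'$, which is a tree by Lemma~\ref{lem:reach}.
Now $(\calC\cup C,T')$ is a larger pair, a contradiction.

Hence $T$ is spanning.
By Lemma~\ref{lem:spanning}, $G'$ decomposes into a spanning tree and a matching, and adding $\calC$ gives a 3-decomposition of $G$.
\qed
\end{proof}

It remains to deal with bridges.
Let $G$ be a connected subcubic graph, and call the components left after deleting all bridges its \emph{pieces}.
Every cycle of $G$ lies in a piece and every edge of a piece lies on a cycle.
So the pieces are bridgeless, and they are covered by Lemma~\ref{lem:bridgeless}.
Given a 3-decomposition of each piece, their trees and the bridges together form a spanning tree of $G$.
We thus obtain a 3-decomposition of $G$ whose cycles are exactly those chosen in the pieces.

Applying Lemma~\ref{lem:bridgeless} to each piece with an edge also shows that $G$ has a 2-regular subgraph containing every vertex of degree~3 that is not incident to a bridge.
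Let $Q$ be any subgraph of this kind and let $B$ be a piece.
We write $Q_B$ for the union of the cycles of $Q$ that lie in $B$.
Let $F_B$ be the graph on $V(B)\setminus V(Q_B)$ whose edges are the edges of $B$ that lie on double rays of $Q$.
This is a forest.
A vertex of degree~3 in $B$ lies on $Q$ and has all its edges in $B$, so it lies on $Q_B$ or has degree~2 in $F_B$.
Hence $F_B$ is admissible in $B$, with 2-factor $Q_B$.

We can now prove Theorem~\ref{thm:few}.
\begin{proof}
Apply Lemma~\ref{lem:few} to $F_B$ and $Q_B$ in every piece $B$ and combine the results.
Each cycle of $Q$ belongs to exactly one $Q_B$, so at most $c$ cycles are used in total.
\qed
\end{proof}

In particular, all finite connected subcubic graphs have a 3-decomposition.
We use this fact in the proof of Theorem~\ref{thm:infinite}.
\begin{proof}
It suffices to find a 3-decomposition of each piece $B$.
If $F_B$ is non-empty, Lemma~\ref{lem:general} provides one, so let $F_B$ be empty.
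If $B$ has a non-separating cycle $C$, then $B-E(C)$ has a non-empty admissible forest by Lemma~\ref{lem:delete}.
We apply Lemma~\ref{lem:general} to this graph and add $C$.

Finally, assume that $B$ has no non-separating cycle.
Write $B$ as the union of finite connected subgraphs $B_1\subseteq B_2\subseteq\cdots$.
A non-separating cycle of $B_n$ would be non-separating in $B$, since the ends of each of its edges stay connected when it is deleted.
So a 3-decomposition of $B_n$ has no cycles, and its tree $T_n$ has at least two edges at every vertex of degree~3 in $B_n$.
A limit of the sets $E(T_n)$ contains no cycle and has at least two edges at every vertex of degree~3 in $B$.
It is thus the edge set of a spanning admissible forest, and Lemma~\ref{lem:spanning} completes the proof.
\qed
\end{proof}

\section{Constructing Graphs that need many Cycles or have no maximal Set of them}
\label{sec:examples}
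We first show that the bound in Theorem~\ref{thm:few} is optimal.
\begin{theorem}
\label{thm:sharp}
For every $c\geq 1$ there is a finite simple 2-connected cubic graph $G$ with a perfect matching $M$ such that $G_M$ is a star on $c$ vertices and every 3-decomposition of $G$ has at least $c$ cycles.
\end{theorem}
\begin{proof}
For $c=1$ take $K_4$.
It is Hamiltonian, and a leaf of the spanning tree has to lie on a cycle of the decomposition.

For $c\geq 2$, let $K$ be a cycle of length $2c-2$ together with the $c-1$ edges joining opposite vertices.
(For $c=2$ these are three parallel edges.)
A \emph{diamond} consists of vertices $a,b,b',d$ and all edges between them except $ad$.
We obtain $G$ by replacing each edge $uv$ of $K$ by a new diamond and the edges $ua$ and $dv$.
This graph is simple, cubic, connected, and bridgeless, and hence 2-connected.

The cycle we started with extends to a cycle of $G$ that traverses each of its diamonds along $abb'd$.
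Together with the cycles $abdb'a$ in the other $c-1$ diamonds, it forms a 2-factor.
The remaining edges are a perfect matching $M$ for which $G_M$ is a star on $c$ vertices.

Now consider a 3-decomposition with tree $T$.
A cycle that uses one of the two edges leaving a diamond uses both, and deleting it disconnects $G$.
So every cycle of the decomposition lies inside a diamond.
Take a diamond that contains none of these cycles.
Its four vertices have degree at least~2 in $T$, while $T$ has at most three edges inside the diamond and at most two leaving it.
As $4\cdot 2=2\cdot 3+2$, both bounds are attained.
So $T$ contains a path through this diamond between its two neighbours in $V(K)$.

Consequently, the edges of $K$ whose diamonds contain no cycle of the decomposition form a forest.
There are thus at least
\begin{displaymath}
|E(K)|-(|V(K)|-1)=(3c-3)-(2c-3)=c
\end{displaymath}
diamonds that do contain one.
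\qed
\end{proof}

The second construction shows that the reduction used for finite graphs has no infinite counterpart.
It explains why Lemma~\ref{lem:general} grows the tree between any two deletions.
\begin{theorem}
There is a connected cubic graph $G$ such that, whenever $\calC$ is a union of disjoint cycles and $G-E(\calC)$ is connected, $G-E(\calC)$ still has a non-separating cycle.
\end{theorem}
\begin{proof}
For $n\geq 3$ take a cycle $C_n$ with vertices $x_{n,1},\ldots,x_{n,n}$.
For $i\geq 1$ take a ray $A_i$ with vertices $a_{i,n}$, where $n\geq\max\{i,3\}$, in increasing order of $n$.
Join each $x_{n,i}$ to $a_{i,n}$ by a path of length~2 with a new middle vertex.
Finally, join every vertex of degree~2 to the root of its own infinite binary tree.
The resulting graph $G$ is connected and cubic.

A cycle other than the $C_n$ passes through a middle vertex, and deleting its edges cuts off this vertex and its binary tree.
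So if $G-E(\calC)$ is connected, then $\calC$ consists of the cycles $C_n$ with $n$ in some set $I\subseteq\{3,4,\ldots\}$.
For any such set $I$, every vertex remains connected to some ray $A_i$ when the edges of these cycles are deleted.
If infinitely many $n$ lie outside $I$, then any two rays are still joined through some $C_n$.
If only finitely many do, then $A_i$ is separated from $A_1$ for large $i$.
Hence the graph stays connected if and only if infinitely many $n$ lie outside $I$, and this remains true when one more element is added to $I$.
\qed
\end{proof}

We close with two natural strengthenings that we could neither prove nor refute.
The first asks whether the tree in Theorem~\ref{thm:infinite} can be chosen end-faithful, meaning that it contains exactly one ray from a fixed root to each end of the graph.
The second asks whether a finite connected cubic graph that has a spanning tree with $\ell$ leaves always has a 3-decomposition with at most $\ell$ cycles.

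\end{document}
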